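\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\rn}{\mathbb R^n}
\newcommand{\cf}{\mathcal F}
\newcommand{\loc}{\mathrm{loc}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\Large\bf A short variational proof of the uniqueness of absolute
minimizers for Hamiltonians $H(x,p)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{13.5cm}\small
\noindent{\bf Abstract.}\quad
Let $U\subset\rn$ be a bounded domain and let $H(x,p)\ge0$ be convex in $p$, with
$H(x,0)=0$. Miao, Wang and Zhou proved a comparison principle for absolute
minimizers of $\|H(x,Du)\|_{L^\infty}$, and hence unique solvability of the
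Dirichlet problem, when $H$ is lower semicontinuous, its sublevel sets satisfy
uniform bounds, and its zeros lie in a fixed hyperplane. We prove this
comparison principle in about one page, directly from the definition of absolute
minimizer. The energy of $v$ on $\{u-v>t\}$ is a monotone function of $t$. At a
level where this function is positive and differentiable, a competitor of the
form $v+t-\delta e^{2\kappa v}$ has less energy than $u$. The argument uses no
cones, intrinsic distances, Hamilton--Jacobi flows or patching, and it applies
to Borel measurable $H$.
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

Let $U\subset\rn$ be a bounded domain and $H:\overline U\times\rn\to[0,\infty)$ a
Hamiltonian. For an open set $V\subset U$, write
$$\cf_\infty(u,V):=\|H(\cdot,Du)\|_{L^\infty(V)}.$$
Following Aronsson \cite{a65,a67}, one calls $u$ an absolute minimizer if, on
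every $V\Subset U$, it minimizes $\cf_\infty(\cdot,V)$ among functions with the
same values on $\partial V$. Allowing only competitors below $u$, or only
competitors above $u$, gives absolute subminimizers and superminimizers; see
Definition \ref{def}. Existence is known in great generality, by $L^p$
approximation or by Perron's method \cite{bdm,bjw,cpp,julin}. Uniqueness has
been the harder question. It follows from the comparison principle
\begin{equation}\label{comp}
\max_{\overline U}(u-v)=\max_{\partial U}(u-v).
\end{equation}

For $H=|p|^2$, Jensen \cite{j93} proved \eqref{comp} through viscosity solutions
of the infinity Laplace equation. Peres, Schramm, Sheffield and Wilson
\cite{pssw} gave a proof based on tug-of-war games. Armstrong and Smart \cite{as}
gave a short proof, which passes from comparison with cones to a finite
difference inequality and then uses an argument going back to Le Gruyer and
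Archer \cite{la}.

For convex $H=H(p)$, the result is due to Jensen, Wang and Yu \cite{jwy} when
$H\in C^2$, and to Armstrong, Crandall, Julin and Smart \cite{acjs} without
smoothness. The latter proof extends the scheme of \cite{as} by means of the
convexity in time of a Hamilton--Jacobi flow, and of a patching procedure (see
also \cite{cgw}) that removes the region where the gradient is small.

When $H$ depends on $x$, uniqueness can fail, even for $H=|p|^2+w(x)$
\cite{jwy,y07}. Jensen, Wang and Yu asked whether it holds for smooth $H$, convex
in $p$, with $H(x,0)=0<H(x,p)$ for $p\ne0$. Uniformly elliptic quadratic forms
were treated in \cite{ksz}. Miao, Wang and Zhou \cite{mwz} answered the question
under the following weaker hypotheses.

\medskip
\noindent(A1) Each $H(x,\cdot)$ is convex, and $H$ is lower semicontinuous on
$\overline U\times\rn$.

\smallskip
\noindent(A2) $H(x,0)=0$ for all $x\in\overline U$, and there is a hyperplane
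$P\subset\rn$, independent of $x$, such that $H(x,p)=0$ implies $p\in P$.

\smallskip
\noindent(A3) To each $\lambda>0$ there correspond radii
$0<r_\lambda\le R_\lambda<\infty$, with $r_\lambda\to\infty$ as
$\lambda\to\infty$, such that
$$B(0,r_\lambda)\subset\{p:H(x,p)<\lambda\}\subset B(0,R_\lambda)
\quad\text{for all }x\in\overline U.$$

Our purpose is to give a simple proof of their main result,
\cite[Theorem 1.1]{mwz}.

\begin{thm}\label{main}
Let $H:\overline U\times\rn\to[0,\infty)$ satisfy {\rm(A1)--(A3)}.

\noindent{\rm(i)} If $u,v\in W^{1,\infty}_\loc(U)\cap C(\overline U)$ are an
absolute subminimizer and an absolute superminimizer respectively, then
\eqref{comp} holds.

\noindent{\rm(ii)} Each $g\in C(\partial U)$ is the boundary value of exactly one
absolute minimizer in $W^{1,\infty}_\loc(U)\cap C(\overline U)$.

\noindent{\rm(iii)} If also $H\in C^2(U\times\rn)\cap C(\overline U\times\rn)$,
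then each $g\in C(\partial U)$ is the boundary value of exactly one viscosity
solution $u\in C(\overline U)$ of Aronsson's equation
\begin{equation}\label{ae}
H_p(x,Du)\cdot D_x\big(H(x,Du)\big)=0\quad\text{in }U.
\end{equation}
\end{thm}

The answer to the question of \cite{jwy} is a special case, as in
\cite[Corollary 1.2]{mwz}.

\begin{cor}\label{cor}
Let $H\in C(\overline U\times\rn)$ be convex in $p$, with $H(x,0)=0<H(x,p)$ for
all $x\in\overline U$ and $p\neq0$. Then the conclusions of Theorem \ref{main}
hold.
\end{cor}

The proof in \cite{mwz}, the only earlier one that we know in this generality,
carries the method of \cite{acjs} over to $H(x,p)$. It describes the action
function through a family of intrinsic distances, develops the associated
Hamilton--Jacobi flows, and shows that subminimality is equivalent to comparison
with intrinsic cones and to two convexity criteria. It concludes with a patching
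lemma and a stationary point lemma. Those results have their own interest, and we
neither use nor reprove them. We obtain \eqref{comp} from the following
statement, which does not involve the hyperplane $P$.

\begin{thm}\label{key}
Let $H:U\times\rn\to[0,\infty)$ be a Borel function such that

\smallskip
\noindent{\rm(B1)} $H(x,\theta p)\le\theta H(x,p)$ for all $x\in U$, $p\in\rn$ and
$0\le\theta\le1$;

\noindent{\rm(B2)} $H$ is bounded on $U\times B(0,R)$ for every $R>0$.

\smallskip
\noindent Let $u,v\in W^{1,\infty}_\loc(U)\cap C(\overline U)$ be an absolute
subminimizer and an absolute superminimizer respectively, and put
$b=\max_{\partial U}(u-v)$. Then
$$H(x,Du(x))=H(x,Dv(x))=0\quad\text{for a.e. $x\in U$ with }u(x)-v(x)>b.$$
\end{thm}

\begin{rem}
Theorem \ref{key} requires no semicontinuity or coercivity, and convexity is
weakened to (B1). In our proof of Theorem \ref{main}(i) and (ii), lower
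semicontinuity serves only to make $H$ Borel measurable. In the example of
nonuniqueness in \cite[Remark 1.3]{mwz}, where the zeros of $H$ do not lie in one
hyperplane, both minimizers have zero energy. Theorem \ref{key} shows that this
must happen on the set where comparison fails.
\end{rem}

The idea of the proof is as follows. On $\{u-v>t\}$, the functions $u$ and $v$
have the same energy $m(t)$. We test $u$ against $v+t-\eta(v)$, where $\eta$ is
small, positive and increasing. The set of comparison grows, which costs a factor
$m(t-\eta)/m(t)$. The gradient shrinks, which gains a factor $1-\eta'$. Since $m$
is monotone, there is a level $t$ at which the cost is at most $1+\kappa\eta$ for
some constant $\kappa$. The choice $\eta'=2\kappa\eta$ then makes the gain exceed
the cost.

Several ingredients have precedents. Contracting a gradient and using convexity
to obtain a strict inequality is the device of Ishii's uniqueness proof for
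eikonal equations \cite{ishii}. A nonlinear change of the dependent variable,
close to the identity, is used in Jensen's proof \cite{j93} to produce strict
supersolutions. Selecting a parameter at which a monotone energy is
differentiable is in the spirit of Struwe's monotonicity trick \cite{struwe}.
Hypothesis (A2) is used, as in \cite[Section 6.1]{mwz}, by integrating in the
direction normal to $P$. What we have not found in the literature, even for
$H=|p|^2$, is the use of the function $m$ to deduce \eqref{comp} directly from
the definition.

Section 2 fixes the definitions. Section 3 contains the whole proof of Theorem
\ref{key} and of the comparison principle. Section 4 treats the remaining
assertions. Existence, which is quoted from \cite{bjw} in \cite{mwz}, is proved
there by the standard method. Apart from textbook facts, the only results we
quote are those of Crandall \cite{c03} and Yu \cite{y06} relating absolute
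minimizers to \eqref{ae}. They are needed only to translate (ii) into (iii), which
is also how (iii) is obtained in \cite{mwz}.

\section{Definitions and elementary properties of $H$}

Balls are open, and $V\Subset U$ means that $V$ is open and $\overline V$ is a
compact subset of $U$. We identify $W^{1,\infty}_\loc(U)$ with the space of
locally Lipschitz functions, and set $\cf_\infty(u,\emptyset)=0$.

\begin{defn}\label{def}
A function $u\in W^{1,\infty}_\loc(U)$ is an \emph{absolute minimizer} if
\begin{equation}\label{am}
\cf_\infty(u,V)\le\cf_\infty(\varphi,V)
\end{equation}
for all $V\Subset U$ and all $\varphi\in W^{1,\infty}(V)\cap C(\overline V)$ with
$\varphi=u$ on $\partial V$. It is an \emph{absolute subminimizer}
(respectively, \emph{superminimizer}) if \eqref{am} holds for all such $\varphi$
that are Lipschitz on $\overline V$ and satisfy $\varphi\le u$ (respectively,
$\varphi\ge u$) in $V$.
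\end{defn}

An absolute minimizer is both a subminimizer and a superminimizer. In
\cite[Definition 2.1]{mwz} this property is taken as the definition. Our proof of
Theorem \ref{main}(ii) covers both readings, since it gives existence in the
first class and uniqueness in the second.

\begin{lem}\label{elem}
If $H$ satisfies {\rm(A1)--(A3)}, then it is a Borel function satisfying
{\rm(B1)}, {\rm(B2)} and
\begin{equation}\label{coer}
|p|\le R_1\big(1+H(x,p)\big)\quad\text{for all }x\in\overline U,\ p\in\rn.
\end{equation}
\end{lem}

\begin{proof}
Lower semicontinuous functions are Borel. Convexity and $H(x,0)=0$ give (B1), and
$r_\lambda\to\infty$ gives (B2). If $|p|\ge R_1$, then (A3) and (B1) give
$1\le H(x,R_1p/|p|)\le R_1H(x,p)/|p|$. This proves \eqref{coer}.
\end{proof}

\section{Proof of Theorem \ref{key} and of the comparison principle}

\begin{proof}[Proof of Theorem \ref{key}]
For $t>b$, set
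$$V_t:=\{x\in U:u(x)-v(x)>t\},\qquad m(t):=\cf_\infty(v,V_t).$$
Since $u-v$ is continuous on $\overline U$, we have $V_t\Subset U$ and $u-v=t$ on
$\partial V_t$. The function $m$ is nonincreasing, and it is finite by (B2).

\smallskip
\noindent{\it Step 1. Two properties of $m$.}
On $V_t$, the function $v+t$ is a competitor for $u$ from below, and $u-t$ is a
competitor for $v$ from above. Hence
\begin{equation}\label{same}
\cf_\infty(u,V_t)=m(t)\quad\text{for all }t>b.
\end{equation}
So it suffices to prove that $m\equiv0$. Next, there is a single null set $N$ such
that
\begin{equation}\label{ptw}
H(x,Dv(x))\le m(s)\quad\text{for all }s>b\text{ and }x\in V_s\setminus N.
\end{equation}
Indeed, choose $N$ so that this holds for all rational $s$. Given a real $s>b$ and
$x\in V_s\setminus N$, take a rational $s'$ with $s<s'<u(x)-v(x)$ and use
$m(s')\le m(s)$.

\smallskip
\noindent{\it Step 2. Choice of a level.}
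Suppose that $m(t_0)>0$ for some $t_0>b$. Then $m>0$ on $(b,t_0)$. A monotone
function is differentiable almost everywhere, so $m$ has a finite derivative at
some $t\in(b,t_0)$. Fix $\kappa>|m'(t)|/m(t)$. Then there is $h_0$ with
$0<h_0<\min\{t-b,\,1/(2\kappa)\}$ such that
\begin{equation}\label{lip}
m(t-h)\le(1+\kappa h)\,m(t)\quad\text{for }0<h\le h_0.
\end{equation}

\noindent{\it Step 3. The competitor.}
Define
$$\eta:=h_0\exp\Big(2\kappa\big(v-\max_{\overline U}v\big)\Big),\qquad
\varphi:=v+t-\eta,\qquad V:=\{x\in U:u(x)>\varphi(x)\}.$$
We have $0<\eta_0\le\eta\le h_0$ on $\overline U$, where
$\eta_0=\min_{\overline U}\eta$. Therefore
$$V_t\subset V\subset V_{t-h_0}\Subset U.$$
The function $\varphi$ is Lipschitz on $\overline V$, lies below $u$ in $V$, and
equals $u$ on $\partial V$. By the chain rule,
$$D\varphi=(1-2\kappa\eta)\,Dv\quad\text{a.e. in }U,
\qquad\text{where }0<1-2\kappa\eta<1.$$
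Every $x\in V$ belongs to $V_{t-\eta(x)}$, by the definition of $V$. Applying
(B1), \eqref{ptw} and \eqref{lip} in this order, we find for a.e. $x\in V$ that
\begin{align*}
H(x,D\varphi(x))&\le\big(1-2\kappa\eta(x)\big)\,H(x,Dv(x))\\
&\le\big(1-2\kappa\eta(x)\big)\,m\big(t-\eta(x)\big)\\
&\le\big(1-2\kappa\eta(x)\big)\big(1+\kappa\eta(x)\big)\,m(t)\\
&\le(1-\kappa\eta_0)\,m(t).
\end{align*}
Now \eqref{same} and the subminimality of $u$ give
$$m(t)=\cf_\infty(u,V_t)\le\cf_\infty(u,V)\le\cf_\infty(\varphi,V)
\le(1-\kappa\eta_0)\,m(t).$$
Since $0<m(t)<\infty$, this is a contradiction. Thus $m\equiv0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $b=\max_{\partial U}(u-v)$, fix $t>b$, and let $\nu$ be a unit normal to $P$.
By Lemma \ref{elem}, Theorem \ref{key} and (A2), both $Du$ and $Dv$ lie in $P$
a.e. in $V_t$. The function $\psi=\max\{u-v-t,0\}$, extended by zero outside $U$,
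is Lipschitz on $\rn$ and has compact support. Its gradient equals $Du-Dv$ a.e. in
$V_t$ and vanishes a.e. elsewhere, so $\nu\cdot D\psi=0$ a.e. Each mollification
of $\psi$ is therefore constant on lines parallel to $\nu$, and vanishes because
its support is compact. Hence $\psi=0$, that is, $u-v\le t$ in $U$. Letting
$t\downarrow b$ proves \eqref{comp}.
\end{proof}

\section{Proof of Theorem \ref{main}(ii), (iii) and Corollary \ref{cor}}

We need existence and stability of absolute minimizers. The method is the $L^p$
approximation of \cite{bdm,j93,bjw,cpp}, and we claim no novelty for it. Details
are included so that arbitrary bounded domains and continuous data are covered
under exactly the hypotheses (A1)--(A3).

For $1<k\le\infty$, put $\cf_k(w,V)=\|H(\cdot,Dw)\|_{L^k(V)}$. For
$n<k\le\infty$, call $w\in W^{1,k}_\loc(U)\cap C(\overline U)$ a
\emph{$k$-minimizer} if $\cf_k(w,V)\le\cf_k(\varphi,V)$ for all $V\Subset U$ and
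all $\varphi\in W^{1,\infty}(V)\cap C(\overline V)$ with $\varphi=w$ on
$\partial V$. The $\infty$-minimizers are the absolute minimizers that are
continuous on $\overline U$. The next two lemmas are proved in Section
\ref{exist}.

\begin{lem}\label{limit}
Assume {\rm(A1)--(A3)}. Let $w_j$ be a $k_j$-minimizer, where $n<k_j\le\infty$ and
$k_j\to\infty$. If $w_j\to w$ uniformly on $\overline U$, then $w$ is an absolute
minimizer.
\end{lem}

\begin{lem}\label{lipdata}
Assume {\rm(A1)--(A3)}. For every Lipschitz function $g:\rn\to\mathbb R$ there is
an absolute minimizer $u\in C(\overline U)$ with $u=g$ on $\partial U$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
Uniqueness follows from (i). For existence, we pass from Lipschitz to continuous
data by comparison, as indicated in \cite{acjs}. Choose Lipschitz functions $g_j$
on $\rn$ that converge to $g$ uniformly on $\partial U$, and let $u_j$ be the
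absolute minimizers given by Lemma \ref{lipdata}. By (i),
$$\max_{\overline U}|u_i-u_j|=\max_{\partial U}|g_i-g_j|.$$
So $u_j$ converges uniformly to some $u\in C(\overline U)$ with $u=g$ on
$\partial U$. By Lemma \ref{limit} with $k_j=\infty$, $u$ is an absolute
minimizer.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(iii)]
We use two published results, the second in the form in which it is applied in
\cite{mwz}.

\smallskip
\noindent(a) (Crandall \cite{c03}; see also \cite{bjw,cwy}.) If
$H\in C^2(U\times\rn)$ and each $H(x,\cdot)$ has convex sublevel sets, then every
absolute minimizer is a viscosity solution of \eqref{ae}.

\smallskip
\noindent(b) (Yu \cite{y06}.) If $H\in C^2(U\times\rn)\cap C(\overline U\times\rn)$
is convex in $p$, and $H(x,p)\to\infty$ as $|p|\to\infty$ uniformly in
$x\in\overline U$, then every viscosity solution $u\in C(\overline U)$ of
\eqref{ae} is an absolute minimizer.

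\smallskip
\noindent Both apply, by (A1) and \eqref{coer}. Thus viscosity solutions and
absolute minimizers in $C(\overline U)$ coincide, and (iii) follows from (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Conditions (A1) and (A2) are clear. Let $c>0$ be the minimum of $H$ on
$\overline U\times\partial B(0,1)$. Convexity gives $H(x,p)\ge c|p|$ for
$|p|\ge1$, so we may take $R_\lambda=1+\lambda/c$. The function
$\omega(r)=\max\{H(x,p):x\in\overline U,\ |p|\le r\}$ is finite and nondecreasing,
and tends to $0$ as $r\to0$. Hence $r_\lambda=\sup\{r:\omega(r)<\lambda\}$ lies in
$(0,R_\lambda]$, tends to infinity with $\lambda$, and satisfies (A3).
\end{proof}

\subsection{Proof of the existence lemmas}\label{exist}

Let $W\subset U$ be open and $1<q<\infty$. The functional
$\xi\mapsto\int_WH(x,\xi(x))^q\,dx$ is convex on $L^q(W;\rn)$. It is lower
semicontinuous in norm, by Fatou's lemma, and therefore also in the weak topology.
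Thus
\begin{equation}\label{lsc}
Dw_j\rightharpoonup Dw\text{ in }L^q(W)\quad\Longrightarrow\quad
\cf_q(w,W)\le\liminf_{j\to\infty}\cf_q(w_j,W).
\end{equation}

\begin{proof}[Proof of Lemma \ref{limit}]
Let $V\Subset U$ and $\varphi\in W^{1,\infty}(V)\cap C(\overline V)$. Set
$\lambda=\cf_\infty(\varphi,V)$, which is finite by (B2), and
$V^\pm=\{x\in V:\pm(w-\varphi)>0\}$.

\smallskip
\noindent{\it Claim. If $w\le\varphi$ on $\partial V$, then $w$ is locally
Lipschitz in $V^+$ and $H(x,Dw)\le\lambda$ a.e. in $V^+$. If $w\ge\varphi$ on
$\partial V$, the same holds in $V^-$.}

\smallskip
We prove the first statement. For the second, reverse the inequalities and replace
$t$ by $-t$ in the sets below. Fix $t>0$ and $1<q<\infty$, and let
$$W=\{x\in V:w>\varphi+2t\},\qquad W_j=\{x\in V:w_j>\varphi+t\}.$$
For large $j$ we have $k_j\ge q$ and $\max_{\overline U}|w_j-w|<t$. Then
$W\subset W_j\Subset V$, and $w_j=\varphi+t$ on $\partial W_j$. H\"older's
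inequality and the minimality of $w_j$ give
$$\cf_q(w_j,W)\le|U|^{\frac1q-\frac1{k_j}}\cf_{k_j}(w_j,W_j)
\le|U|^{\frac1q-\frac1{k_j}}\cf_{k_j}(\varphi+t,W_j)\le|U|^{\frac1q}\lambda.$$
By \eqref{coer}, $Dw_j$ is bounded in $L^q(W)$. Since $w_j\to w$ uniformly,
$w\in W^{1,q}(W)$ and $Dw_j\rightharpoonup Dw$ in $L^q(W)$. By \eqref{lsc},
$\cf_q(w,W)\le|U|^{1/q}\lambda$. Letting $q\to\infty$ gives $H(x,Dw)\le\lambda$
a.e. in $W$, and then $Dw\in L^\infty(W)$ by \eqref{coer}. The sets $W$ exhaust
$V^+$ as $t\downarrow0$, which proves the Claim.

Now take $V=B(z,2r)\Subset U$, $K>\max_{\overline U}|w|$ and
$\varphi(x)=K(2|x-z|/r-3)$. Then $w<\varphi$ on $\partial V$ and
$B(z,r)\subset V^+$. So the Claim shows that $w\in W^{1,\infty}_\loc(U)$.

Finally, take any $V$ and $\varphi$ with $\varphi=w$ on $\partial V$. The Claim
gives $H(x,Dw)\le\lambda$ a.e. in $V^+\cup V^-$. On the rest of $V$ we have
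$w=\varphi$, so $Dw=D\varphi$ a.e. there. Hence
$\cf_\infty(w,V)\le\lambda=\cf_\infty(\varphi,V)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lipdata}]
By (B2), $\Lambda:=\cf_\infty(g,U)$ is finite. Let $k>n$ be an integer. By
\eqref{coer}, Poincar\'e's inequality and \eqref{lsc}, the functional
$\cf_k(\cdot,U)$ attains its minimum over $g+W^{1,k}_0(U)$ at some $u_k$, and
$\cf_k(u_k,U)\le|U|^{1/k}\Lambda$. By Morrey's inequality, $u_k-g$ is a uniform
limit of functions in $C_c^\infty(U)$. Hence $u_k\in C(\overline U)$ and $u_k=g$
on $\partial U$.

Let $V\Subset U$, and let $\varphi\in W^{1,\infty}(V)\cap C(\overline V)$ equal
$u_k$ on $\partial V$. Then $\varphi-u_k\in W^{1,k}(V)\cap C(\overline V)$
vanishes on $\partial V$, so it belongs to $W^{1,k}_0(V)$; this needs no
regularity of $\partial V$. Replacing $u_k$ by $\varphi$ in $V$ thus gives another
element of $g+W^{1,k}_0(U)$. Comparing the two integrals of $H^k$, and cancelling
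their common finite part over $U\setminus V$, shows that $u_k$ is a $k$-minimizer.

By \eqref{coer} and H\"older's inequality,
$$\|Du_k\|_{L^{n+1}(U)}\le R_1|U|^{\frac1{n+1}}(1+\Lambda).$$
So $u_k-g$ is bounded in $W^{1,n+1}_0(U)$. By Morrey's inequality and the
Arzel\`a--Ascoli theorem, a subsequence of $u_k$ converges uniformly on
$\overline U$. The limit equals $g$ on $\partial U$, and it is an absolute
minimizer by Lemma \ref{limit}.
\end{proof}

\end{document}
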